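\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{propn}[defn]{Proposition}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Concave fillings of contact three-manifolds\\
without symplectic surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,\xi)$ be a closed contact $3$-manifold. A \emph{concave filling}
of $(M,\xi)$ is a compact symplectic $4$-manifold $(X,\omega)$ with
$\partial X=-M$ which carries, near its boundary, a Liouville vector
field $V$ that points transversely into $X$ and satisfies
$\xi=\ker(\imath_V\omega|_M)$.

Etnyre and Honda~\cite{EH} showed that concave fillings always exist,
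using the theorem of Lisca and Mati\'c~\cite{LM} that Stein domains embed
in projective surfaces. Gay~\cite{Gay} avoided that theorem and obtained
the following explicit statement, of which we give a short new proof.

\begin{thm}\label{T:Main}
Any closed, oriented contact $3$-manifold $(M,\xi)$ admits a concave
filling. A handlebody decomposition of this filling can be written down
explicitly from an open book supporting $\xi$.
\end{thm}

The earlier proofs, which are surveyed in~\cite{Ozbagci}, first change $M$
by symplectic surgery and then cap off the result. The shortest one we
know is Etnyre's version~\cite{Lectures} of Gay's argument. It needs
Legendrian realization, Weinstein handles, the effect of those handles on
supporting open books, a reduction of the monodromy to a boundary twist,
and a concave disk bundle to glue on at the end. Eliashberg~\cite{Eliashberg}
instead attaches a symplectic handle along the binding and fills in the
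resulting symplectic fibration over the circle. He must then match its
holonomy exactly, as an area-preserving map. He does so either with a
Lefschetz fibration, a correction of the flux and a Hamiltonian
correction, or with the theorem of Kotschick and Morita~\cite{KM}, based on
work of Banyaga, that the symplectomorphism group of a closed surface of
genus at least $3$ is perfect.

We use none of these steps. From Gay's proof we keep only its two outside
inputs, Giroux's theorem on open books and the generation of mapping class
groups by Dehn twists. We write the monodromy as a product of commutators
up to \emph{smooth} isotopy, and this gives at once a smooth manifold $X$,
with $\partial X=-M$, which submerses onto a closed surface. Thurston's
argument~\cite{Thurston} makes all of $X$ symplectic in one step, and a
single identity, equation~\eqref{E:Key}, shows that the boundary is
concave. Since nothing is glued symplectically, there is no holonomy to
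match. The open book need not be stabilized, and right and left twists are
treated alike. Unlike those in~\cite{Gay}, our handles are smooth handles
of $X$; the symplectic form comes from a global formula.

The closest earlier construction is the second of Eliashberg's two
arguments~\cite[section~3]{Eliashberg}. As a smooth manifold, $X$ is a cap
of the kind built there, with the $2$-handle along the binding (an idea
going back to Akbulut and Ozbagci~\cite{AO}) replaced by Wendl's higher
genus version~\cite{Wendl}. The contact form that appears on the boundary is
that of Thurston and Winkelnkemper~\cite{TW}, in a model like
Giroux's~\cite{Ideal}. The use of one large constant to get both a
symplectic form and a contact boundary is familiar for convex fillings;
see~\cite{LVW}. The point of this paper is that the same device applies
directly to the whole cap and makes the symplectic surgery unnecessary.

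\section{Tools and building blocks}

All manifolds are oriented, and contact structures are positive and
co-oriented. We may treat the components of $M$ separately, so we take $M$
to be connected. Maps are composed from right to left, and
$[f,g]=fgf^{-1}g^{-1}$.

An open book on $M$ consists of a nonempty link $L$, the binding, and a
fibration $\phi\colon M\setminus L\to\reals/2\pi\mathbb{Z}$ which is the
normal angular coordinate near $L$. The fibers are the (open) pages. Up to
diffeomorphism, the open book is determined by the closure $\Sigma$ of a
page, which is connected, together with the monodromy $h$. This is the
return map of a flow that is positively transverse to the pages and
meridional near $L$, so it is the identity near $\partial\Sigma$. The open
book \emph{supports} $\xi$ if $\xi$ has a contact form $\alpha$ with
$d\alpha>0$ on the pages and $\alpha>0$ on $L=\partial\Sigma$.

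\begin{thm}[Giroux~\cite{Giroux}]\label{T:Giroux}
Each contact structure on $M$ is supported by some open book. Two contact
structures supported by the same open book are isotopic.
\end{thm}

We write $\mathfrak{B}(\Sigma,h)$ for the contact manifold so determined by
$(\Sigma,h)$. Given such a pair, glue a compact connected surface $\Sigma'$
to $\Sigma$ so that $F=\Sigma\cup\Sigma'$ is closed and has genus $m\geq3$.
Fix a closed disk $\Delta\subset\Int\Sigma'$, and let $G$ be the group of
diffeomorphisms of $F$ that fix $\Delta$ pointwise. Extending by the
identity, we regard $h$ as an element of $G$. We write $\simeq$ for isotopy
within $G$, and $\tau_C$ for the right Dehn twist about a simple closed
curve $C\subset F\setminus\Delta$. The following facts are classical;
see~\cite[sections~1.3, 4.4 and~5.1]{FM}.

\begin{thm}[Dehn, Lickorish]\label{T:Dehn}
Twists about nonseparating curves generate $G$ up to isotopy, and $G$ acts
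transitively on such curves. A four-holed sphere in $F\setminus\Delta$ with
boundary curves $A_0,\dots,A_3$ contains curves $C_1,C_2,C_3$, each
separating two holes from the other two, which satisfy the lantern relation
\[
\tau_{A_0}\tau_{A_1}\tau_{A_2}\tau_{A_3}\simeq\tau_{C_1}\tau_{C_2}\tau_{C_3}.
\]
\end{thm}

Our construction is summarized in two propositions, proved in
section~\ref{S:Construct}.

\begin{propn}\label{P:Filling}
A factorization $h\simeq[f_1,g_1]\cdots[f_k,g_k]$ with $f_i,g_i\in G$ gives
rise to a concave filling $(X,\omega)$ of $\mathfrak{B}(\Sigma,h)$.
\end{propn}

To describe $X$ we need the mapping torus
\[
T=F\times[0,2\pi]\,/\,(x,2\pi)\sim(h(x),0),
\]
whose second coordinate we again call $\phi$. Suppose that $T$ is a
boundary component of a $4$-manifold. For $\psi\in G$, a \emph{$\psi$-band
from $p$ to $p'$} is a copy of $F\times[0,1]\times[-\epsilon,\epsilon]$
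attached to $T$ by
\[
(x,0,s)\mapsto(x,p+s),\qquad(x,1,s)\mapsto(\psi(x),p'-s).
\]
Fix $0<p_1<\dots<p_{4k}<2\pi$ and a small $\epsilon$. The \emph{bands of the
factorization} are an $f_i$-band from $p_{4i-1}$ to $p_{4i-3}$ and a
$g_i$-band from $p_{4i-2}$ to $p_{4i}$, for $i=1,\dots,k$. Finally, decompose
$F$ into the $0$-handle $\Delta$, $1$-handles with core arcs
$e_1,\dots,e_{2m}$, and one $2$-handle $c$.

\begin{propn}\label{P:Handles}
The manifold $X$ is obtained from $[0,1]\times\mathfrak{B}(\Sigma,h)$ by
attaching the following handles to its upper boundary.
\begin{enumerate}
\item Choose $b_1(\Sigma')$ disjoint arcs cutting $\Sigma'$ into a disk. For
each arc attach a $1$-handle with feet at its endpoints, which lie on the
binding. This enlarges the page to $F$ minus a disk. Attach a $2$-handle
along the new binding with the page framing. The upper boundary is now $T$.
\item For each of the $2k$ bands, say a $\psi$-band from $p$ to $p'$, attach
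a $1$-handle joining $\Delta\times\{p\}$ to $\Delta\times\{p'\}$. For each
$j$ attach a $2$-handle along the circle formed by $e_j\times\{p\}$,
$\psi(e_j)\times\{p'\}$ and the two arcs $\partial e_j\times[0,1]$ running
over the $1$-handle. It is framed by the circle formed in the same way from
a parallel copy of $e_j$. Then attach a $3$-handle along the sphere formed
in the same way from $c$.
\item The upper boundary is now an $F$-bundle over $S^1$ containing
$\Delta\times S^1$. Attach a $2$-handle along the core of $\Delta\times S^1$
with the product framing. Close up with $2m$ $3$-handles and a $4$-handle.
\end{enumerate}
\end{propn}

As usual, the final $3$- and $4$-handles need no attaching data, because
every diffeomorphism of $\#_nS^1\times S^2$ extends over
$\natural_nS^1\times B^3$~\cite{LP}.

\section{How the building blocks give the theorem}

The only algebra we need is that mapping class groups are perfect in genus
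at least $3$, a result that goes back to Powell~\cite{Powell}. We recall
Harer's argument (see~\cite[section~5.1]{FM}), since it produces the
commutators explicitly.

\begin{lemma}\label{L:Comm}
A right or left twist about a nonseparating curve is isotopic to a product
of three commutators in $G$.
\end{lemma}

\begin{proof}
Since $m\geq3$, there is a four-holed sphere in $F\setminus\Delta$ with
connected complement. All seven curves in its lantern relation are then
nonseparating. By transitivity we may assume that $A_0$ is the given curve,
and we may choose $\psi_i\in G$ with $\psi_i(C_i)=A_i$ for $i=1,2,3$. Then
$\tau_{C_i}\tau_{A_i}^{-1}\simeq[\tau_{C_i},\psi_i]$. Each $\tau_{A_i}$
commutes with all seven twists, so the lantern relation reads
\[
\tau_{A_0}\simeq[\tau_{C_1},\psi_1]\,[\tau_{C_2},\psi_2]\,[\tau_{C_3},\psi_3].
\]
For a left twist, invert this using $[f,g]^{-1}=[g,f]$.
\end{proof}

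\begin{proof}[Proof of theorem~\ref{T:Main}]
By theorem~\ref{T:Giroux}, $(M,\xi)=\mathfrak{B}(\Sigma,h)$ for some
$(\Sigma,h)$. By theorem~\ref{T:Dehn}, $h$ is isotopic in $G$ to a word, of
length $\ell$ say, in right and left nonseparating twists.
Lemma~\ref{L:Comm} rewrites this word as a product of $3\ell$ commutators.
Proposition~\ref{P:Filling} now gives a concave filling, and
proposition~\ref{P:Handles} lists its handles.
\end{proof}

\begin{rmk}
The caps of Eliashberg~\cite{Eliashberg} and Etnyre~\cite{Etnyre} for
\emph{weak} fillings follow with little more work. Let $\zeta$ be a closed
$2$-form on $M$ with $\zeta|_\xi>0$. Append to the factorization the trivial
commutators $[\tau_C,1]$, where $C$ runs over nonseparating curves that
generate $H_1(F)$. A $\psi$-band makes each cycle in $F$ homologous to its
image under $\psi$, so every such $C$ is null-homologous in $X$. As $H_1(M)$
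is generated by curves on a page, the map $H_1(M)\to H_1(X)$ vanishes. By
duality $H^2(X;\reals)\to H^2(M;\reals)$ is onto, so $\zeta$ extends to a
closed form $\tilde\zeta$ on $X$. For large $R$ the form
$\tilde\zeta+R\omega$ is symplectic, and it restricts on $M$ to
$\zeta+R\,d\alpha$, where $\alpha=\imath_V\omega|_M$. Gluing on the
symplectic collar $([0,R]\times M,\zeta+d(s\alpha))$ gives a cap whose
symplectic form restricts to $\zeta$ on the boundary.
\end{rmk}

\section{Construction of the filling}\label{S:Construct}

We begin by choosing some forms and a function on $F$. Let $\rho$ be an area
form, and let $\nu$ be a $2$-form supported in $\Int\Delta$ with
$\int_F\nu=\int_F\rho$. There is a $1$-form $\beta$ on $F$ such that
\[
\nu+d\beta=\rho\quad\text{on }F,\qquad\beta>0\quad\text{on }\partial\Sigma.
\]
To see this, take any $1$-form $\beta_0$ on $F$ which is positive on
$\partial\Sigma$ and has $\int_{\partial\Sigma}\beta_0=\int_\Sigma\rho$. By
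Stokes' theorem, $\rho-\nu-d\beta_0$ has integral zero over each of the
connected surfaces $\Sigma$ and $\Sigma'$, so its class in
$H^2(F,\partial\Sigma;\reals)$ vanishes. It is therefore $d\beta_1$ for some
$\beta_1$ restricting to zero on $\partial\Sigma$, and we put
$\beta=\beta_0+\beta_1$.

Let $N=[-1,1]\times\partial\Sigma$ be a neighborhood of $\partial\Sigma$ in
$F$, with first coordinate $t$ and $\Sigma\cap N=\{t\leq0\}$. Take $N$ so
thin that it misses $\Delta$, and that $h$ is the identity and
$dt\wedge\beta>0$ on $N$. Let $u\colon F\to[-1,1]$ be a smooth function
which is $1$ on $\Sigma\setminus N$, is $-1$ on $\Sigma'\setminus N$, and on
$N$ is a nonincreasing function of $t$ equal to $-t$ for $|t|\leq1/2$. Then
$\Sigma=\{u\geq0\}$ and $u\circ h=u$. Moreover
\begin{equation}\label{E:Collar}
u\,d\beta+\beta\wedge du=u\rho-u'(t)\,dt\wedge\beta>0
\quad\text{on }\Sigma\cap N.
\end{equation}

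\begin{proof}[Proof of proposition~\ref{P:Filling}]
\emph{The manifold.} Let $D$ be the disk $\{r\leq2\}$ with polar coordinates
$(r,\phi)$, and regard $(0,2]\times T$ as an $F$-bundle over
$D\setminus\{0\}$. Attach the bands of the factorization along
$\{2\}\times T$. The base becomes a punctured surface of genus $k$ with one
boundary circle. Going around this circle, we cross the $i$th pair of bands
four times and apply $f_i^{-1}$, $g_i^{-1}$, $f_i$, $g_i$ in that order. The
composite is $[f_i,g_i]^{-1}$, so the monodromy around the whole circle is
\[
h\,[f_k,g_k]^{-1}\cdots[f_1,g_1]^{-1}\simeq1.
\]
We can therefore glue in $F\times D^2$. The result is an $F$-bundle $E$ with
structure group $G$ over $S\setminus\{0\}$, where $S\supset D$ is a closed
surface.

Since $h$ is the identity on $U=\Int(\Sigma'\cup N)$, the bundle $E$ contains
$U\times(D\setminus\{0\})$. We fill in this part of the missing fiber by
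setting $W=E\cup(U\times D)$. The projection $\pi\colon W\to S$ is a
submersion, with fiber $U$ over $0$ and fiber $F$ elsewhere. Being
$h$-invariant, $u$ defines a function on $\pi^{-1}(D)$. On that set put
$q=r^2-u$, and define
\[
X=W\setminus\{q<0\},\qquad Y=\{q=0\}\subset\{r\leq1\}.
\]
At each point of $Y$ either $r>0$, or $u=0$ and $du\neq0$. So $0$ is a
regular value of $q$, and $X$ is a smooth manifold with boundary $Y$. It is
compact, because its part over $\{r\leq1/2\}$ is closed in the compact set
$\{u\leq1/4\}\times D\subset U\times D$, and the rest lies in $E$ over a
compact set. We orient $Y$ as $-\partial X$.

Let $L=Y\cap\{r=0\}=\partial\Sigma\times\{0\}$. Near $L$, the hypersurface
$Y$ is the graph $t=-r^2$ over the product of $\partial\Sigma$ with a small
disk. Its complement $Y\setminus L$ is the graph $r=\sqrt{u}$ over the
mapping torus of $h|_{\Int\Sigma}$, and is oriented by $d\phi\wedge\rho$
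because $\partial q/\partial r>0$. Hence $(L,\phi)$ is an open book on $Y$
with page $\Sigma$, and the flow of $\partial_\phi$ shows that its monodromy
is $h$.

\medskip
\emph{The symplectic form.} As $G$ fixes $\Delta$ pointwise, $W$ contains
$\Delta\times S$. Thus $\nu$ defines a closed $2$-form on $W$, which vanishes
near $Y$. Choose a smooth $\chi\colon[0,2\pi]\to[0,1]$ equal to $0$ near $0$
and to $1$ near $2\pi$. The form
\[
\lambda_0=(1-\chi(\phi))\,\beta+\chi(\phi)\,h^*\beta
\]
is well defined on $T$. Its pullback to $(0,2]\times T$ equals $\beta$ on
$U\times(D\setminus\{0\})$, and so extends over $\pi^{-1}(D)$. Cover
$S\setminus\Int D$ by finitely many open disks that miss $\{r\leq3/2\}$. Over
the $j$th disk let $\lambda_j$ be the pullback of $\beta$ under a
$G$-trivialization of $E$. Take a partition of unity $a_0,a_1,\dots$ on $S$
subordinate to $\Int D$ and these disks, and put
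\[
\lambda=\sum_j(a_j\circ\pi)\,\lambda_j,\qquad\eta=\nu+d\lambda.
\]
On each fiber, the closed form $\eta$ is a convex combination of forms
$\nu+\psi^*d\beta=\psi^*\rho$ with $\psi\in G$, so it is positive.

Let $\sigma$ be the pullback to $W$ of an area form on $S$ which equals
$d(r^2d\phi)$ on $D$. The wedge product of $\sigma$ with a $2$-form is
positive exactly where that $2$-form is positive on the fibers. For a
constant $K$ define
\[
\omega=\eta+K\sigma,\qquad\text{so that}\qquad
\omega^2=\eta^2+2K\,\eta\wedge\sigma.
\]
Since $X$ is compact, $\omega$ is symplectic on $X$ for all large $K$.

\medskip
\emph{The boundary.} Near $Y$ we have $\lambda=\lambda_0$ and $\omega=d\mu$,
where $\mu=\lambda+Kr^2d\phi$. Define the Liouville field $V$ there by
$\imath_V\omega=\mu$. Then
\begin{equation}\label{E:Key}
\tfrac12\,dq(V)\,\omega^2=dq\wedge\mu\wedge d\mu
=dq\wedge\lambda\wedge d\lambda
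+K\,(r^2d\lambda+\lambda\wedge du)\wedge\sigma.
\end{equation}
The first equality comes from contracting $dq\wedge\omega^2=0$ with $V$. For
the second, multiply
\[
\mu\wedge d\mu=\lambda\wedge d\lambda
+K(\lambda\wedge\sigma+r^2d\phi\wedge d\lambda)
\]
by $dq=d(r^2)-du$, and use $du\wedge d\lambda=0$. This last identity holds
because $du$ is supported over $N$, where $u$ and $\lambda=\beta$ are both
pulled back from a surface.

Along $Y$ we have $r^2=u$, and there the form $u\,d\lambda+\lambda\wedge du$
is positive on the fibers. Indeed, over $N$ this is~\eqref{E:Collar}, and
elsewhere the form equals $\eta$. So for large $K$ the
expression~\eqref{E:Key} is positive along the compact set $Y$. This says
both that $V$ points transversely into $X$ and that $\alpha=\mu|_Y$ is a
positive contact form.

Finally, $\alpha=\beta>0$ on $L$, and on each page $d\alpha$ is the area form
$(1-\chi)\rho+\chi\,h^*\rho$. Thus the open book $(L,\phi)$ supports
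$\ker\alpha$, and theorem~\ref{T:Giroux} identifies $(Y,\ker\alpha)$ with
$\mathfrak{B}(\Sigma,h)$.
\end{proof}

It remains to read off the handles.

\begin{proof}[Proof of proposition~\ref{P:Handles}]
Let $\Sigma''$ be $\Sigma'$ with the collar $\{0\leq t<1/2\}$ removed, and
let $P$ be the closure of $(X\cap\pi^{-1}(D))\setminus(\Sigma''\times D)$.
The vector field $v=r\partial_r-u'(t)\partial_t$ satisfies
$dq(v)=2r^2+u'(t)^2>0$ on the compact set $P$. It enters $P$ along $Y$ and
leaves along $\{r=2\}$ and $\{t=1/2\}$. So, after rounding corners, its flow
identifies $P$ with $[0,1]\times Y$. The flow preserves $\phi$, so
$\partial\Sigma''\times D$ becomes a tubular neighborhood of the binding,
with the page framing as its product framing.

Thus $X$ is built from $[0,1]\times Y$ by attaching three kinds of product:
first $\Sigma''\times D$ along $\partial\Sigma''\times D$, then the bands,
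and then $F\times D^2$ along $F\times\partial D^2$. Each is a surface times
a handle of $S$, of index $0$, $1$ and $2$ respectively. The product of an
$i$-handle of the surface with a $j$-handle of $S$ is an $(i+j)$-handle whose
core is the product of the cores. Relative to its boundary,
$\Sigma''\cong\Sigma'$ has one $1$-handle for each of the chosen arcs, and
one $2$-handle; this gives item~1. The handles of $F$ give item~2 in each
band, and item~3 in $F\times D^2$.
\end{proof}

\end{document}
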